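\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\psq}{\mathsf{PSeq}}
\newcommand{\psd}{\mathsf{PSdist}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\occ}{\mathrm{occ}}

\title{Sharp bounds on the number of \\ parameterized squares in a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{parameterized square} is a word $xy$ in which $y$ is obtained from $x$ by a bijective renaming of characters.
Hamai et al.\ proved that a word of length $n$ over $\sigma$ characters has fewer than $\sigma n$ non-equivalent parameterized squares, and they gave words with about $\sigma n/16$ of them.
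In this paper, we show for every $\sigma\ge 1000$ that the maximum is $c_\sigma n+O_\sigma(1)$, where $c_\sigma=\sigma-(1+o(1))\ln\sigma/\ln\ln\sigma$ is an explicit rational number.
We also settle the problem of counting parameterized squares that are distinct as words, where the known bounds were $\Omega(\sigma n)$ and $\sigma!\,\sigma n$.
For long words the maximum is $(\frac14+o(1))\,g(\sigma)\sqrt{\sigma\ln\sigma}\cdot n$ as $\sigma\to\infty$, where $g(\sigma)$ is the largest order of a permutation of $\sigma$ elements.
\end{abstract}

\section{Introduction}
Squares, that is, words of the form $xx$, have been central to combinatorics on words since the work of Thue~\cite{Thue}.
A basic extremal question asks how many different squares fit into a word of length $n$.
Fraenkel and Simpson~\cite{FS} proved the upper bound $2n$ and found binary words with $n-o(n)$ squares.
Brlek and Li~\cite{BL} lowered the upper bound to $n$, which determined the leading constant.

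Kociumaka et al.~\cite{KRRW} raised the same question for Baker's parameterized matching~\cite{Baker}.
Two words are \emph{parameterized equivalent} if a permutation of the alphabet maps one to the other, and a \emph{parameterized square} is the concatenation of two such words.
These squares can be counted up to equivalence or as distinct words.
Let $\psq(n,\sigma)$ and $\psd(n,\sigma)$ be the two maxima over words of length $n$ on an alphabet of size $\sigma$.
The best known bounds are those of Hamai et al.~\cite{HTNIBR}.
They proved $\psq(n,\sigma)<\sigma n$ and constructed words with $(\frac1{16}-o(1))\sigma n$ non-equivalent parameterized squares.
They also deduced $\psd(n,\sigma)<\sigma!\,\sigma n$, and asked to narrow the gap between this and the lower bound $\Omega(\sigma n)$.

In this paper, we find the leading term for both ways of counting.
For $\sigma\ge2$, let $t$ be the least positive integer with $t!+t>\sigma$, and put
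\begin{equation}\label{eq:c}
c_\sigma=\sigma-t+\theta,\qquad\text{where}\quad \theta=\frac{t!+t-\sigma-\frac12}{t!-(t-1)!+1}.
\end{equation}
Then $0<\theta<1$ and $t=(1+o(1))\ln\sigma/\ln\ln\sigma$.
We write $O_\sigma(1)$ for a quantity bounded in terms of $\sigma$ alone.

\begin{restatable}{theorem}{Upperbound}\label{thm:upper}
For every $\sigma\ge1000$ and every $n$, we have
$\psq(n,\sigma)\le(c_\sigma+1)n$ and $\psq(n,\sigma)\le c_\sigma n+O_\sigma(1)$.
\end{restatable}

\begin{restatable}{theorem}{Lowerbound}\label{thm:lower}
For every $\sigma\ge2$ and every $n$, we have $\psq(n,\sigma)\ge c_\sigma n-O_\sigma(1)$.
\end{restatable}

\begin{corollary}
For every $\sigma\ge1000$, we have $\psq(n,\sigma)=c_\sigma n+O_\sigma(1)$.
\end{corollary}

Let $g(\sigma)$ be Landau's function, the largest order of a permutation of $\sigma$ elements.
It satisfies $\ln g(\sigma)=(1+o(1))\sqrt{\sigma\ln\sigma}$~\cite{Landau}.

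\begin{theorem}\label{thm:distinct}
As $\sigma\to\infty$, uniformly for $n\ge(\sigma+1)!$,
\[
\psd(n,\sigma)=\left(\tfrac14+o(1)\right)g(\sigma)\sqrt{\sigma\ln\sigma}\cdot n .
\]
The upper bound holds for all $n$.
\end{theorem}

Thus the number of distinct parameterized squares per position can be superpolynomial in $\sigma$, but it is always subexponential.
Table~\ref{tb:bounds} compares the bounds.

\begin{table}[t]
\centering
\begin{tabular}{ll|c|c}
 & & Best known & This work\\ \hline
Non-equivalent & upper & $\sigma n$~\cite{HTNIBR} & $c_\sigma n+O_\sigma(1)$ \quad($\sigma\ge1000$)\\
 & lower & $(\frac1{16}-o(1))\sigma n$~\cite{HTNIBR} & $c_\sigma n-O_\sigma(1)$\\ \hline
Distinct & upper & $\sigma!\,\sigma n$~\cite{HTNIBR} & $(\frac14+o(1))g(\sigma)\sqrt{\sigma\ln\sigma}\,n$\\
 & lower & $\Omega(\sigma n)$~\cite{GGL,HTNIBR} & $(\frac14+o(1))g(\sigma)\sqrt{\sigma\ln\sigma}\,n$
\end{tabular}
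\caption{Bounds on the maximum number of parameterized squares in long words.}
\label{tb:bounds}
\end{table}

Our starting point is the method of charging a square to its last occurrence~\cite{FS}, in the parameterized form of~\cite{KRRW,HTNIBR}.
Instead of improving the bound at each position, we show that heavily charged positions force other positions to be lightly charged.
We group runs by their roots, as is done for ordinary squares in~\cite{CIKRRW}.
The idea that a root uses up one position for each length is inspired by the circuit counting of Brlek and Li~\cite{BL}.

\subsection{Related work}
The first bounds, $2\sigma!\,n$ and $2(\sigma!)^2n$, were given in~\cite{KRRW}.
Gawrychowski et al.~\cite{GGL} showed that the maximum number of distinct order-preserving squares is $\Theta(\sigma n)$.
Nakashima et al.~\cite{NRW} gave algorithms that report and count parameterized squares.
Periodicity lemmas for parameterized words were developed in~\cite{AG,IHYS,HTNIBR}, and Hamai et al.~\cite{HNI} recently obtained the optimal one.
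We need only a weak form of these lemmas, which we prove as Lemma~\ref{lem:rigid}.

\section{Preliminaries}

\subsection{Words and parameterized equivalence}
Fix an alphabet $\Sigma$ of size $\sigma\ge2$ and a word $w$ of length $n$ over it.
Positions start at $0$.
We write $w[a..b)$ and $w[a..b]$ for the subwords on the intervals $[a,b)$ and $[a,b]$.
A \emph{renaming} is a permutation of $\Sigma$, applied character by character, and $x\approx y$ means that some renaming maps $x$ to $y$.
A position $j$ is a \emph{p-occurrence} of $y$ if $w[j..j+|y|)\approx y$.

For $\tau\ge1$, let $M_\tau=\tau!-(\tau-1)!$ be the number of permutations of $\tau$ elements that move a specified element.
Let $M_\tau=0$ for $\tau\le0$.
The sequence is non-decreasing and $\sum_{\tau\le j}M_\tau=j!-1$ for $j\ge1$, so \eqref{eq:c} can be rewritten as
\begin{equation}\label{eq:balance}
(1-\theta)M_t+\sum_{\tau<t}M_\tau=c_\sigma-\tfrac12 .
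\end{equation}

\subsection{Parameterized squares}
A \emph{p-square} of \emph{half-length} $m\ge1$ is a word $xx'$ with $|x|=m$ and $x\approx x'$.
Let $\psq(w)$ be the number of equivalence classes of p-squares occurring in $w$.
We use the following result.

\begin{lemma}[Hamai et al.~\cite{HTNIBR}]\label{lem:known}
A word over $\Sigma$ has at most $\sigma$ prefixes that are p-squares and have no second p-occurrence in it.
\end{lemma}

\subsection{Parameterized periods}
A positive integer $p$ is a \emph{p-period} of a word $y$ if there is a renaming $f$ with $y[a+p]=f(y[a])$ whenever both positions exist.
The next observation is also from~\cite{HTNIBR}.

\begin{lemma}\label{lem:gap}
If p-squares of half-lengths $m<m'<2m$ start at $i$, then $m'-m$ is a p-period of $w[i..i+m)$.
\end{lemma}
\begin{proof}
The subword $w[i+m'..i+2m)$ is a suffix of the second half of the shorter square and a prefix of the second half of the longer one.
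So the suffix and the prefix of $w[i..i+m)$ of length $2m-m'$ are equivalent.
\end{proof}

A \emph{track} is a bi-infinite word $W\colon\mathbb Z\to\Sigma$ that has a p-period.
Its \emph{period} is its least p-period.
The shifts that act on $W$ as renamings form a group, so they are exactly the multiples of the period.
The \emph{root} of $W$ is its class under shifts and renamings.
A subword of $w$ \emph{lies on} $W$ if $w$ and $W$ agree on its positions.
Every subword with p-period $p$ lies on a track whose period divides $p$.

\begin{lemma}\label{lem:rigid}
Let $W$ and $W'$ be tracks with p-periods $p$ and $q$, respectively.
\begin{enumerate}
\item[(a)] If $p=q$ and the tracks agree on $\sigma p$ consecutive positions, then $W=W'$.
\item[(b)] If $\pi$ is a renaming and $W[a+d]=\pi(W[a])$ for $\sigma p$ consecutive values of $a$, then this holds for all $a$.
\item[(c)] If the tracks agree on $\sigma p+q$ consecutive positions, then $W=W'$.
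\end{enumerate}
\end{lemma}
\begin{proof}
(a) Along a residue class modulo $p$, a track runs through a cycle of a permutation of $\Sigma$.
Among $\sigma$ consecutive terms, either a character repeats or all characters appear.
In both cases these terms determine the cycle.

(b) Apply (a) to $\pi(W)$ and the shift of $W$ by $d$.

(c) Let $\pi$ satisfy $W'[a+q]=\pi(W'[a])$ for all $a$.
By (b), $W$ satisfies the same recurrence, and the two tracks agree on $q$ consecutive positions.
\end{proof}

A \emph{run} of a finite word is a maximal interval on which the word agrees with a given track, provided that its length is at least $(\sigma+1)p$, where $p$ is the period of the track.
By Lemma~\ref{lem:rigid} the track is determined by the run, so a run has a well-defined period and root.
Moreover, two different runs with periods $p$ and $q$ share fewer than $\sigma p+q$ positions, and fewer than $\sigma p$ if $p=q$.
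The \emph{level} of a position $i$ in a run $[a,b)$ is $b-i$.

\begin{lemma}\label{lem:break}
If a word $y$ has a run $[0,\alpha)$ of period $p$ with $\alpha<|y|$, then every p-period of $y$ exceeds $\alpha-\sigma p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid}(a) and the maximality of the run, $y[\alpha-\sigma p..\alpha]$ does not have p-period $p$.
A p-period $q\le\alpha-\sigma p$ of $y$ would make this subword equivalent to one inside the run.
\end{proof}

\begin{lemma}\label{lem:inrun}
Let $i$ have level $\ell$ in a run with track $W$ and period $p$.
Suppose that a p-square of half-length $m$ starts at $i$, where $\sigma p\le m\le\ell$.
Then its second half lies on a track $W'$ obtained from $W$ by a shift by $m$ and a renaming.
If $2m\le\ell$, then $p\mid m$.
If $2m>\ell$, then $W'[i+\ell]\ne W[i+\ell]$ and $m>\ell-\sigma p$.
\end{lemma}
\begin{proof}
The first half lies on $W$, which gives $W'$.
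If $2m\le\ell$, apply Lemma~\ref{lem:rigid}(b).
Otherwise $W'[i+\ell]=w[i+\ell]\ne W[i+\ell]$.
The two tracks agree on $[i+m,i+\ell)$, so $\ell-m<\sigma p$ by Lemma~\ref{lem:rigid}(a).
\end{proof}

\section{Upper bound for non-equivalent parameterized squares}

In this section, we prove the following bound.

\Upperbound*

We assume $\sigma\ge1000$ throughout the section, so $t\ge7$ and $t+2\le0.009\sigma$.

\subsection{A weighted charging argument}
Let $h(i)$ be the length of the longest subword starting at $i$ that has a p-occurrence after $i$.
Let $H(i)$ be the set of half-lengths $m>h(i)/2$ of the p-squares starting at $i$.
Each class of p-squares is counted in exactly one set $H(i)$, namely at its last p-occurrence.
We have $|H(i)|\le\sigma$ by Lemma~\ref{lem:known}.
Since the second half of a p-square is a p-occurrence of the first, $H(i)\subseteq(h(i)/2,h(i)]$.

Some squares are easier to count from the other end of the word, and we use weights to exploit this.
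A word $x$ is \emph{left-skew} if it has a run $[0,\alpha)$ of some period $p$ with
\[
|x|/2+0.9\sigma p\le\alpha<|x|.
\]
It is \emph{right-skew} if its reversal is left-skew.

\begin{lemma}\label{lem:skew}
A left-skew or right-skew word $x$ has no p-period $q\le 4|x|/9$.
No word is both left-skew and right-skew.
\end{lemma}
\begin{proof}
The definition gives $\sigma p<|x|/1.8$, and hence $\alpha-\sigma p\ge|x|/2-0.1\sigma p>4|x|/9$.
The first claim follows from Lemma~\ref{lem:break}.
If $x$ is skew on both sides, with periods $p\le q$, then the two runs are different and share at least $0.9\sigma(p+q)\ge\sigma p+q$ positions.
This is impossible.
\end{proof}

Give a p-square $xx'$ the \emph{weight} $0$ if $x$ is left-skew, $2$ if $x$ is right-skew, and $1$ otherwise.
Let $\load(i)$ be the total weight of the squares counted in $H(i)$.
If $m\in H(i)$ has weight $2$, then the next element of $H(i)$ exceeds $13m/9$, by Lemmas~\ref{lem:gap} and~\ref{lem:skew}.
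Since $(13/9)^2>2$, at most two elements have weight $2$, and so
\begin{equation}\label{eq:load}
\load(i)\le|H(i)|+2\le\sigma+2 .
\end{equation}

\begin{restatable}{theorem}{Weighted}\label{thm:weighted}
For every word of length $n$ over $\Sigma$, the sum $\sum_i\load(i)$ is at most $(c_\sigma+1)n$ and at most $c_\sigma n+O_\sigma(1)$.
\end{restatable}

The weight of a p-square depends only on its class, and the weights of a p-square and its reversal add up to $2$.
Hence the total loads of $w$ and of its reversal add up to $2\,\psq(w)$, and Theorem~\ref{thm:weighted} implies Theorem~\ref{thm:upper}.

To prove Theorem~\ref{thm:weighted}, fix $\gamma\in\{c_\sigma,c_\sigma+1\}$, and note that $\gamma>\sigma-t>0.99\sigma$.
A position $i$ is \emph{heavy} if $\load(i)>\gamma$, and its \emph{excess} is then $\load(i)-\gamma$.
The \emph{slack} of any other position is $\gamma-\load(i)$.
We will pay for the excess with slack, separately for each root.

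\subsection{Grouping positions by roots}
Let $R$ be a root of period $p$, and let $\ell\ge1.01\sigma p$.
An \emph{$(R,\ell)$-position} is a position of level $\ell$ in a run with root $R$.
Such a position $i$ satisfies $h(i)\ge\ell-p$, and if $i+\ell<n$, then every p-occurrence of $w[i..i+\ell]$ is again an $(R,\ell)$-position.
Let $B(R,\ell)$ be the set of $(R,\ell)$-positions $i$ with $h(i)\le4\ell$.

\begin{lemma}\label{lem:disjoint}
The sets $B(R,\ell)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $i\in B(R,\ell)\cap B(R',\ell')$, where the periods satisfy $p\le p'$.
Then $\sigma p'\le\ell'-p'\le h(i)\le4\ell$, so $\sigma p+p'\le\ell/1.01+4\ell/\sigma\le\ell$.
Also $\sigma p+p'\le\ell'$.
The two runs thus share $\sigma p+p'$ positions, and they coincide.
\end{proof}

The next lemma shows that every heavy position lies in one of these sets.

\begin{lemma}\label{lem:light}
If $\load(i)>0.85\sigma$, then $i\in B(R,\ell)$ for some $R$ of period $p$ and some $\ell>1.15\sigma p$, and $h(i)<2\ell$.
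\end{lemma}
\begin{proof}
Call the gap between consecutive elements $m<m'$ of $H(i)$ \emph{short} if $m'-m\le m/(1.01\sigma)$.
As $\max H(i)<2\min H(i)$, fewer than $(1.01\sigma+1)\ln2<0.701\sigma$ gaps are not short.
By \eqref{eq:load}, more than $0.149\sigma-3\ge0.146\sigma$ gaps are short.

Consider a short gap.
By Lemma~\ref{lem:gap}, $[i,i+m)$ is contained in a run of some period $p\le m'-m$.
The level $\ell$ of $i$ in this run satisfies $1.01\sigma p\le m\le\ell$ and $h(i)<2m\le2\ell$.
So $i\in B(R,\ell)$, where $R$ is the root of the run.
By Lemma~\ref{lem:disjoint}, all short gaps give the same $R$ and $\ell$.
Their left ends lie in $[1.01\sigma p,\ell]$ and are at least $p$ apart.
Hence $\ell\ge1.01\sigma p+(0.146\sigma-1)p>1.15\sigma p$.
\end{proof}

From now on, fix a root $R$ of period $p$.
A level $\ell$ is \emph{low} if $\ell\le3\sigma p$, and \emph{high} otherwise.
At low levels, a crude estimate suffices.

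\begin{lemma}\label{lem:low}
The sum of $\load(i)-\gamma$ over all $i\in B(R,\ell)$ and all low levels $\ell$ is at most $0$.
\end{lemma}
\begin{proof}
Choose a low level $\ell$ for which the number $N$ of heavy positions in $B(R,\ell)$ is largest.
We may assume $N>0$, so $\ell>1.15\sigma p$.
By \eqref{eq:load} and Lemma~\ref{lem:light}, the total excess at low levels is at most $2\sigma p\cdot N(t+2)\le0.018\sigma^2pN$.

We claim that $|B(R,\ell')|\ge N$ for each integer $\ell'\in[1.01\sigma p,1.15\sigma p]$.
For a heavy $i\in B(R,\ell)$, let
\[
y_i=w[i+\ell-\ell'\,..\,\min(n,\,i+\ell+3\sigma p)).
\]
Suppose that $y_i\approx y_{i'}$ with $i<i'$.
The lengths are equal, so neither word is cut short by the end of $w$.
By Lemma~\ref{lem:rigid}(a), a renaming that maps $y_i$ to $y_{i'}$ also maps $w[i..i+\ell)$ to $w[i'..i'+\ell)$.
Thus $h(i)\ge\ell+3\sigma p\ge2\ell$, contrary to Lemma~\ref{lem:light}.
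So the $N$ words $y_i$ are pairwise non-equivalent.

Let $j$ be the last p-occurrence of $y_i$.
It is an $(R,\ell')$-position with $h(j)<|y_i|\le4\ell'$, so $j\in B(R,\ell')$.
Since $y_i\approx w[j..\min(n,j+\ell'+3\sigma p))$, different $i$ give different $j$.
This proves the claim.

By Lemmas~\ref{lem:disjoint} and~\ref{lem:light}, each of these positions has slack at least $0.14\sigma$.
There are at least $0.139\sigma p$ values of $\ell'$, so the total slack is at least $0.019\sigma^2pN$.
\end{proof}

\subsection{High levels}
Let $\ell$ be high and $i\in B(R,\ell)$.
Every $m\in H(i)$ satisfies $m>(\ell-p)/2>\sigma p$.
We call $m$ \emph{inner} if $2m\le\ell$, \emph{crossing} if $m\le\ell<2m$, and \emph{outer} if $m>\ell$.

\begin{lemma}\label{lem:types}
The following hold for such a position $i$.
\begin{enumerate}
\item[(a)] Inner and crossing elements have weight $1$.
There is at most one inner element, and there is none unless $h(i)<\ell$ and $\ell\bmod 2p<p$.
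\item[(b)] Any two outer elements differ by more than $2\ell/3$.
\item[(c)] The crossing elements lie in $(\ell-\sigma p,\ell]$ and are congruent modulo $p$.
Their second halves lie in a single run with root $R$, which we call the \emph{next run} of $i$.
If there are $k\ge1$ of them, these second halves cover an interval of length more than $\ell+(2k-2-\sigma)p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first half has the p-period $p<m/\sigma$, so it is not skew by Lemma~\ref{lem:skew}.
An inner $m$ satisfies $\ell-p\le h(i)<2m\le\ell$, and $p\mid m$ by Lemma~\ref{lem:inrun}.

(b) By Lemmas~\ref{lem:gap} and~\ref{lem:break}, the difference exceeds $\ell-\sigma p>2\ell/3$.

(c) By Lemma~\ref{lem:inrun}, a crossing $m$ exceeds $\ell-\sigma p$, so $2m>\ell+\sigma p$.
Its second half therefore contains $[i+\ell,i+\ell+\sigma p)$.
By Lemma~\ref{lem:rigid}(a), the track $W'$ of Lemma~\ref{lem:inrun} is the same for all crossing $m$.
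Hence the difference of two crossing elements is a multiple of $p$.
If $m_1<\dots<m_k$ are the crossing elements, the second halves cover $[i+m_1,i+2m_k)$.
The length of this interval is $m_1+2(m_k-m_1)>\ell-\sigma p+2(k-1)p$.
\end{proof}

The weights were chosen so that only crossing elements matter at a heavy position.

\begin{lemma}\label{lem:heavy}
If $\ell$ is high and $i\in B(R,\ell)$ is heavy, then $\load(i)$ equals the number of crossing elements of $H(i)$.
\end{lemma}
\begin{proof}
Since $h(i)<2\ell$, there are at most two outer elements.
By \eqref{eq:load}, the number $k$ of crossing elements exceeds $\gamma-5>0.98\sigma$.
Their second halves cover an interval of the next run of length more than $\ell+p$.
This interval contains a p-occurrence of $w[i..i+\ell)$, so $h(i)\ge\ell$ and there is no inner element.

The smallest crossing element $m_1$ is at most $\ell-(k-1)p\le\ell-0.9\sigma p$.
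An outer $m$ satisfies $m<2m_1$, and hence $m/2+0.9\sigma p\le\ell<m$.
So $w[i..i+m)$ is left-skew, and $m$ has weight $0$.
\end{proof}

We now come to the main counting step.
A heavy position is determined by the way its run passes into the next run, and there are few such ways.

\begin{lemma}\label{lem:count}
Let $\ell$ be high and let $k>\gamma$ be an integer.
The number of positions $i\in B(R,\ell)$ with $\load(i)\ge k$ is at most $M_{\sigma+1-k}$ if $p\mid\ell$, and at most $M_{\sigma-k}$ otherwise.
\end{lemma}
\begin{proof}
Put $D=(\lfloor\sigma/2\rfloor+1)p$.
Call a position of a track with root $R$ \emph{fresh} if its character does not occur at the preceding $D$ positions.
Freshness is invariant under the shift by $p$.
Among $D$ consecutive positions, the fresh ones carry different characters, so there are at most $\sigma$ of them.
Thus at most one residue class modulo $p$ is fresh.

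Let $i$ be as in the statement.
Let $W_i$ and $W'_i$ be the tracks of its run and its next run, shifted so that position $i+\ell$ becomes $0$.
They differ at $0$.
They agree on $[m_1-\ell,0)$, where $m_1$ is the smallest crossing element and $\ell-m_1\ge(k-1)p$.
Their common character at $-p$ does not occur in $[m_1-\ell,-p)$, since the character $p$ places after such an occurrence would equal both $W_i[0]$ and $W'_i[0]$.
As $(k-2)p\ge D$, the fresh positions of both tracks are exactly the multiples of $p$.

This has two consequences.
First, every crossing element is a multiple of $p$, because $W'_i$ is a renamed shift of $W_i$ by that element.
Second, all the tracks $W_i$ and $W'_i$ are renamings of one track $V$.
After renaming both tracks in the same way, we may write $W_i=V$ and $W'_i=\pi_i(V)$ for a renaming $\pi_i$.

The square at $i$ with crossing half-length $m$ is equivalent to $V[-\ell..0)\cdot\pi_i(V[0..2m-\ell))$.
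The interval $(\ell-\sigma p,\ell]$ contains $\sigma$ multiples of $p$, and $k>\sigma/2$.
So any two of our positions $i,i'$ have a common crossing element.
A class is counted at only one position, and therefore $\pi_i\ne\pi_{i'}$ for $i\ne i'$.

Let $A$ be the set of characters in $V[-e..0)$, where $e=(k-1)p+(\ell\bmod p)$.
Since $\ell-m_1\ge e$, each $\pi_i$ fixes $A$ pointwise and moves $V[0]$.
Hence $V[0]\notin A$, and there are at most $M_{\sigma-|A|}$ positions.

It remains to estimate $|A|$.
Let $f$ satisfy $V[a+p]=f(V[a])$ for all $a$.
The characters $V[-p],\dots,V[-(k-1)p]$ lie in $A$ and in the $f$-cycle of $V[0]$.
They are pairwise different, since otherwise they would fill this cycle.
Thus $|A|\ge k-1$.
If $p\nmid\ell$, then $A$ also contains $V[-1],V[-1-p],\dots,V[-1-(k-1)p]$.
Either these $k$ characters are pairwise different, or they fill an $f$-cycle, which is then different from the cycle of $V[0]$.
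In both cases $|A|\ge k$.
\end{proof}

\begin{corollary}\label{cor:excess}
At a high level $\ell$, the total excess in $B(R,\ell)$ is at most $c_\sigma-\frac12$.
It is at most $\sigma/6$ if $p\nmid\ell$ or $\gamma=c_\sigma+1$.
\end{corollary}
\begin{proof}
Let $N_k$ count the positions of $B(R,\ell)$ with load at least $k$, and let $k_0=\lceil\gamma\rceil$.
The total excess is $(1-\theta)N_{k_0}+\sum_{k>k_0}N_k$.
By Lemma~\ref{lem:count}, this is at most the left side of \eqref{eq:balance}.
If $p\nmid\ell$ or $\gamma=c_\sigma+1$, it is at most
\[
(1-\theta)M_{t-1}+(t-2)!-1\le\frac{(1-\theta)M_t+(t-1)!-1}{t-1}\le\frac\sigma6 .\qedhere
\]
\end{proof}

The excess at a high level $\ell$ will be paid by the largest $(R,\ell)$-position.
We denote it by $j_\ell$ and call it a \emph{closing position}.

\begin{lemma}\label{lem:closing}
A closing position satisfies $h(j_\ell)\le\ell$, so it lies in $B(R,\ell)$ and has no outer element.
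Its next run, if it has one, is shorter than $\ell$.
Its slack is at least $0.48\sigma$.
\end{lemma}
\begin{proof}
A later p-occurrence of $w[j_\ell..j_\ell+\ell]$ would be a larger $(R,\ell)$-position, so $h(j_\ell)\le\ell$.
The next run ends after $j_\ell+\ell$, so it would also contain a larger $(R,\ell)$-position if its length were at least $\ell$.
By Lemma~\ref{lem:types}(c), there are fewer than $\sigma/2+1$ crossing elements.
Hence $\load(j_\ell)<\sigma/2+2$.
\end{proof}

We can now complete the proof of the weighted bound.

\Weighted*

\begin{proof}
By Lemmas~\ref{lem:disjoint}, \ref{lem:light} and~\ref{lem:low}, it suffices to pay for the excess at the high levels of each root $R$ with slack at the high levels of $R$.
Let $L$ be the largest high level at which $R$ has a heavy position; if there is none, we are done.
The closing position $j_\ell$ exists for every $\ell\in(3\sigma p,L]$.

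\paragraph{Case 1: $\gamma=c_\sigma+1$ or $p\ge3$.}
If $p\ge3$, at most a third of the levels in $(3\sigma p,L]$ are multiples of $p$.
By Corollary~\ref{cor:excess}, the average excess per level in this case is at most $\frac13\sigma+\frac23\cdot\frac{\sigma}{6}<0.48\sigma$.
So the closing positions pay for all of it.
This already proves the bound $(c_\sigma+1)n$.

\paragraph{Case 2: $\gamma=c_\sigma$ and $p\le2$.}
There are $O_\sigma(1)$ tracks of period at most $2$, so we may leave $O_\sigma(1)$ unpaid for each root.
Let $X$ be the total number of crossing elements at the positions $j_\ell$ with $3\sigma p<\ell\le L$.
By Lemma~\ref{lem:types}(a), at most $(L-3\sigma p)/2+2$ of these positions have an inner element.
Their total slack is therefore at least
\[
(L-3\sigma p)\left(c_\sigma-\tfrac12\right)-2-X.
\]
By Corollary~\ref{cor:excess}, it remains to find slack $X-O_\sigma(1)$ at positions that are not closing.

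Suppose that $j_\ell$ has a crossing element.
Put $b=j_\ell+\ell$, and let the next run be $[a,b+d)$.
Let $J$ be the pair formed by the tracks of the run and the next run, shifted so that $b$ becomes $0$ and taken up to a common renaming.
We call $(J,d)$ the \emph{signature} of $\ell$.
Lemmas~\ref{lem:types}(c) and~\ref{lem:closing} give $\ell-2\sigma p<d<\ell$.
So a signature belongs to at most $4\sigma$ levels and contributes at most $4\sigma^2$ to $X$.
There are $O_\sigma(1)$ pairs $J$.
We may therefore ignore the signatures with $d\le100\sigma$ and, for each $J$, the signature with the largest $d$.

Let $(J,d)$ be a remaining signature, and let $(J,d^*)$ be a signature with $d^*>d$.
Let $b$ and $b^*$ be corresponding ends of runs.
For an integer $\ell'\in[d/3,d/2]$, which is a high level, put
\[
y=w[b-\ell'..b+d)\approx w[b^*-\ell'..b^*+d).
\]
The second of these two occurrences is followed by a character that continues the next run.
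The first is followed by a character that does not, or by the end of $w$.
Hence some extension $yz$, with $z\in\Sigma$, has a p-occurrence in $w$, but not at the last p-occurrence of $y$.
The last p-occurrence $j$ of $yz$ then satisfies $h(j)=|y|=\ell'+d\in[3\ell',4\ell']$.

Thus $j\in B(R,\ell')$, and $j$ is not closing.
All elements of $H(j)$ are outer and lie in an interval of length at most $2\ell'$.
By Lemma~\ref{lem:types}(b) there are at most three of them, so $\load(j)\le5$.
The position $j$ determines $\ell'$, then $d=h(j)-\ell'$, and then $J$, by Lemma~\ref{lem:rigid}(a).
So different triples $(J,d,\ell')$ give different positions.
Each remaining signature thus receives slack at least $(d/6-1)(c_\sigma-5)>4\sigma^2$, which covers its contribution to $X$.
\end{proof}

\section{Lower bound for non-equivalent parameterized squares}

In this section, we construct words in which the transitions counted in Lemma~\ref{lem:count} occur one after another.

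\Lowerbound*

Let $\Sigma=\{0,\dots,\sigma-1\}$, and let $V[a]=a\bmod\sigma$, a track of period $1$.
Note that $t\le\sigma$.
List as $\pi_1,\dots,\pi_{M_t}$ the renamings that move $0$ and fix every character that is at least $t$.
For such a renaming $\pi$, let $\tau(\pi)$ be the least $\tau$ such that $\pi$ fixes every character that is at least $\tau$.
For a multiple $L$ of $\sigma$, put $u=V[0..L)$ and
\[
w=u\cdot\pi_1(u)\cdot(\pi_1\pi_2)(u)\cdots(\pi_1\pi_2\cdots\pi_{M_t})(u).
\]
This word has length $(M_t+1)L$, and it contains a subword equivalent to $u\,\pi_j(u)$ for each $j$.

\begin{example}
For $\sigma=3$ we have $t=2$, $c_3=5/4$ and $w=(012)^{L/3}(102)^{L/3}$.
\end{example}

\begin{lemma}\label{lem:construction}
For $\pi\in\{\pi_1,\dots,\pi_{M_t}\}$, $0\le e\le\sigma-\tau(\pi)$ and $2\sigma\le m\le L-\sigma$, the words
\[
S(\pi,e,m)=V[-m-e..0)\cdot\pi(V[0..m-e))
\]
are pairwise non-equivalent p-squares.
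Each has a p-occurrence in $w$, and none has p-period $1$.
\end{lemma}
\begin{proof}
The word $S(\pi,e,m)$ is a subword of $u\,\pi(u)$.
Since $\pi$ fixes the characters of $V[-e..0)$, its halves are $V[-m-e..-e)$ and $\pi(V[-e..m-e))$.
Both are equivalent to $V[0..m)$.

Since $\pi(0)\ne0$, the longest prefix with p-period $1$ has length $m+e<2m$, by Lemma~\ref{lem:rigid}(a).
So the class of the word determines $m$ and $e$.
The $2\sigma$ characters around the end of this prefix are $0,\dots,\sigma-1,\pi(0),\dots,\pi(\sigma-1)$, and their class determines $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\tau\le t$, exactly $M_\tau$ of the listed renamings have $\tau(\pi)\le\tau$.
By \eqref{eq:balance}, the number of pairs $(\pi,e)$ is
\[
\sum_\pi(\sigma+1-\tau(\pi))=(\sigma+1-t)M_t+\sum_{\tau<t}M_\tau=c_\sigma(M_t+1)-\tfrac12 .
\]
Each pair gives $L-O_\sigma(1)$ classes by Lemma~\ref{lem:construction}.
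The non-empty prefixes of $u$ of even length give $\lfloor L/2\rfloor$ further classes.
Hence $\psq(w)\ge c_\sigma|w|-O_\sigma(1)$.
Other lengths are reached by appending $O_\sigma(1)$ characters.
\end{proof}

\section{Upper bound for distinct parameterized squares}

We now prove the upper bound of Theorem~\ref{thm:distinct}.
From here on, $\sigma$ is large, $g=g(\sigma)$, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform in $n$.
By Landau's estimate,
\begin{equation}\label{eq:landau}
\frac{\ln\sigma!}{\ln g}=(1+o(1))\sqrt{\sigma\ln\sigma}.
\end{equation}

The key idea is that a class contains at most $\sigma!$ words, so a class with many occurrences can be counted with a small weight on each of them.
Call a p-square $S$ \emph{periodic} if it has a p-period at most $|S|/\sigma^2$, and \emph{aperiodic} otherwise.
We first show that the aperiodic squares are negligible.

\begin{lemma}\label{lem:aperiodic}
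The word $w$ contains $O(n\sigma^3\log^2\sigma)$ distinct aperiodic p-squares.
\end{lemma}
\begin{proof}
Let $\occ(S)$ be the number of p-occurrences of $S$ in $w$.
The quantity to be bounded is at most the sum of $\min(1,\sigma!/\occ(S))$ over all occurrences of aperiodic p-squares $S$.
We bound the part of this sum that comes from one starting position $i$.

First, for every $s$, only $O(\sigma^2)$ aperiodic squares at $i$ have half-length in $[s,2s)$.
Indeed, at most $\sigma^2$ of the gaps between these half-lengths exceed $s/\sigma^2$.
For any other gap $m'-m$, Lemma~\ref{lem:gap} places $[i,i+m)$ in a run of period $p\le m'-m\le s/\sigma^2$.
These runs share at least $s$ positions, so they coincide.
Let $\ell$ be the level of $i$ in this run.
Aperiodicity gives $2m>\ell$, so $m\in(\ell-\sigma p,\ell]$ by Lemma~\ref{lem:inrun}.
The values $m$ are at least $p$ apart, so there are at most $\sigma$ such gaps.

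Next, suppose that $S$, $xx'$ and $S'$ are aperiodic squares at $i$ with $|S'|\le|x|\le|S|/\sigma^2$.
Each p-occurrence $j$ of $S$ yields the p-occurrences $j$ and $j+|x|$ of $S'$.
The position $j+|x|$ is not a p-occurrence of $S$, because $|x|$ is not a p-period of $S$.
Hence $\occ(S')\ge2\,\occ(S)$.

List the aperiodic squares at $i$ by decreasing length.
Along the list, $\occ$ never decreases, and by the two claims it at least doubles every $O(\sigma^2\log\sigma)$ steps.
So position $i$ contributes $O(\sigma^2\log\sigma\cdot\log\sigma!)$.
\end{proof}

The \emph{exponent} of a run $\rho$ of period $p$ is $E=|\rho|/p$, and $\rho$ is \emph{strong} if $E\ge\sigma^2$.
The \emph{core} of a strong run is obtained by removing $(\sigma+2)p$ positions at each end.
Let $\nu(\rho)$ be the number of runs that spell a word equivalent to that of $\rho$.
Put $G=g+\sigma+2$.
The next lemma describes how strong runs can be nested.

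\begin{lemma}\label{lem:nest}
Let $i$ lie in the cores of two different strong runs $\rho$ and $\rho'$, with periods $p\le p'$.
Let $E'$ be the exponent of $\rho'$.
Then $\rho\subset\rho'$ and $\nu(\rho)\ge(E'/2)\,\nu(\rho')$.
If the level of $i$ in $\rho'$ exceeds $Gp'$, then a later run spells exactly the same word as $\rho$.
\end{lemma}
\begin{proof}
The intersection of the runs contains $i$ and has fewer than $(\sigma+1)p'$ positions, so it reaches neither end of $\rho'$.
Thus $|\rho|<(\sigma+1)p'$, and $\rho$ lies in $\rho'$ together with its two neighbouring positions.

At least $E'-3\sigma-6\ge E'/2$ translates of $\rho$ by multiples of $p'$ lie in the core of $\rho'$.
Each of them is a run equivalent to $\rho$.
Every run equivalent to $\rho'$ contains the same number of such copies in its core.
These cores are disjoint, which gives the bound on $\nu(\rho)$.

Finally, the track of $\rho'$ has an ordinary period of at most $gp'$.
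If the level of $i$ exceeds $Gp'$, then the translate of $\rho$ by this period lies in $\rho'$ together with its neighbouring positions.
\end{proof}

By Lemma~\ref{lem:inrun}, every periodic p-square lies in a strong run, and its length is a multiple of twice the period of that run.
For a strong run $\rho$ of period $p$ and exponent $E$, let $v(\rho)$ be the number of its distinct subwords whose length is a positive multiple of $2p$.
Define the \emph{share} of a position $i\in\rho$ by
\[
s(\rho,i)=\begin{cases}\min(E,G)/4+2&\text{if the level of $i$ is at most $Gp$,}\\ G/2+2&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:share}
The sum of the shares over the core of $\rho$ is at least $(1-o(1))\,v(\rho)$.
\end{lemma}
\begin{proof}
Count each word at its last exact occurrence in $\rho$.
The track has an ordinary period of at most $Gp$, so a word counted at level $\ell$ has length in $(\ell-Gp,\ell]$.
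Thus at most $\min(\ell,Gp)/(2p)+1$ words are counted at level $\ell$.
Summing over $\ell$ shows that $v(\rho)$ is at most the sum of all shares in $\rho$.
Shares in $\rho$ differ by a factor of at most $2$, and an $O(1/\sigma)$ fraction of $\rho$ lies outside the core.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:distinct}]
Call a strong run $\rho$ \emph{frequent} if $\nu(\rho)>\sigma!$, and put $\mu(\rho)=\sigma!/\nu(\rho)$ in that case.
For any other strong run, put $\mu(\rho)=1$ if no later run spells the same word, and $\mu(\rho)=0$ otherwise.
In each class of equivalent strong runs, $v$ is constant, and the sum of $\mu$ is at least the number of different words spelled.
So there are at most $\sum_\rho\mu(\rho)v(\rho)$ distinct periodic p-squares.

By Lemma~\ref{lem:share}, it suffices to bound, for each position $i$, the sum of $\mu(\rho)s(\rho,i)$ over the strong runs whose cores contain $i$.
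By Lemma~\ref{lem:nest}, these runs form a chain, and $\nu$ at least doubles from each run to the next smaller one.
Hence the frequent runs contribute $O(G)$.

Let $\rho_1\subset\dots\subset\rho_r$ be the remaining runs of the chain with $\mu=1$, and let $E_j$ be their exponents.
By Lemma~\ref{lem:nest}, we have $\prod_{j\ge2}(E_j/2)\le\nu(\rho_1)\le\sigma!$.
Since $\mu(\rho_1)=1$, the same lemma shows that for $j\ge2$ the first case in the definition of $s(\rho_j,i)$ applies.
The function $E/\ln(E/2)$ is increasing for $E\ge\sigma^2$, so
\[
s(\rho_j,i)=\frac{\min(E_j,G)}4+2\le(1+o(1))\,\frac{G\ln(E_j/2)}{4\ln(G/2)}\qquad(j\ge2).
\]
The total at $i$ is therefore at most $(1+o(1))\,G\ln\sigma!/(4\ln(G/2))+O(G)$.
As $G=(1+o(1))g$ grows faster than any power of $\sigma$, the bound follows from \eqref{eq:landau} and Lemma~\ref{lem:aperiodic}.
\end{proof}

\section{Lower bound for distinct parameterized squares}

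To match the upper bound, we nest about $\ln\sigma!/\ln g$ layers of repetitions of exponent $g$.
Each layer has about $g/4$ p-squares per position.
The work lies in choosing the renamings so that these squares are distinct.

Recall that $g$ is the largest product of powers of different primes whose sum is at most $\sigma$.
Let $f$ be a renaming of order $g$ that has one cycle for each of these prime powers and fixes the other characters.

\begin{lemma}\label{lem:cycles}
For large $\sigma$, every non-trivial cycle of $f$ has length at least $\sigma^{1/13}$.
\end{lemma}
\begin{proof}
Let $C$ be the largest cycle length.
Since $g\le C^C$, we have $C\ge\sigma^{1/3}$.
It suffices to exclude a cycle length $c>1$ with $72c^4\le C$.
Let $c$ be a power of the prime $q$, and choose $r\in\{2,3\}$ with $r\ne q$.
Let $c'\ge1$ be the largest power of $r$ dividing $g$.

If $c'\ge6c^2$, divide $c'$ by $r$, and multiply $c$ by the least power of $q$ that exceeds $r$.
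The first step lowers the sum by at least $3c^2$, and the second raises it by at most $3c^2$.

If $c'<6c^2$, replace $c$, $c'$ and $C$ by the largest powers of $q$ and of $r$ that do not exceed $C/2$.
The product of these two powers exceeds $C^2/(12c)\ge6c^3C>cc'C$.

In both cases the product grows and the sum does not, contrary to the maximality of $g$.
\end{proof}

We use two results on the irreducible characters $\chi$ of the symmetric group $S_\sigma$.
Write $\hat\chi=\chi/\chi(1)$.
The first is Frobenius's formula~\cite[Section~7.2]{Serre}: if $X_1,\dots,X_K$ are independent and $X_k$ is a uniformly random conjugate of $x_k$, then
\begin{equation}\label{eq:frobenius}
\Pr[X_K\cdots X_1=\mathrm{id}]=\frac1{\sigma!}\sum_\chi\chi(1)^2\prod_{k=1}^K\hat\chi(x_k).
\end{equation}

\begin{lemma}[Roichman~\cite{Roichman}]\label{lem:roichman}
There are constants $0<q_0<1$ and $\beta>0$ such that the following holds for all large $\sigma$.
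If the Young diagram of $\chi$ has $r$ rows and $r'$ columns, and $x\in S_\sigma$ moves $s$ points, then
$|\hat\chi(x)|\le\max(r/\sigma,\,r'/\sigma,\,q_0)^{\beta s}$.
\end{lemma}

Put $K=\lfloor(\ln\sigma!-3\sigma)/\ln g\rfloor$, so that $K=(1+o(1))\sqrt{\sigma\ln\sigma}$.
Given renamings $f_1,\dots,f_K$ and a vector $a\in\{0,\dots,g-1\}^K$, let $\phi_a=f_K^{a_K}\cdots f_1^{a_1}$.
Call $a$ \emph{unique} if $\phi_b\ne\phi_a$ for all $b\ne a$.

\begin{lemma}\label{lem:products}
There are conjugates $f_1,\dots,f_K$ of $f$ for which all but $o(g^K)$ vectors are unique.
\end{lemma}
\begin{proof}
Choose the conjugates independently and uniformly at random.
Fix $a$ and $b$, and let $A_k=f_k^{a_k}\cdots f_1^{a_1}$ and $B_k=f_k^{b_k}\cdots f_1^{b_1}$, with $A_0=B_0=\mathrm{id}$.
Then
\[
B_k^{-1}A_k=X_k\,B_{k-1}^{-1}A_{k-1},\qquad\text{where } X_k=B_{k-1}^{-1}f_k^{a_k-b_k}B_{k-1}.
\]
Given $f_1,\dots,f_{k-1}$, the factor $X_k$ is a uniformly random conjugate of $f^{a_k-b_k}$.
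So the $X_k$ are independent, and $\phi_b^{-1}\phi_a=X_K\cdots X_1$.
By \eqref{eq:frobenius}, for fixed $a$ the expected number of vectors $b$ with $\phi_b=\phi_a$ is
\begin{equation}\label{eq:expected}
\frac1{\sigma!}\sum_\chi\chi(1)^2\Bigl(\sum_{d=0}^{g-1}\hat\chi(f^d)\Bigr)^{K}.
\end{equation}

Put $\delta=1/\ln\sigma$.
Call $\chi$ \emph{thin} if its diagram has a row or a column with more than $(1-\delta)\sigma$ boxes.
Suppose that $\chi$ is not thin, and put $z=(1-\delta)^\beta$.
The cycle lengths $c>1$ of $f$ are pairwise coprime, and a power of a cycle moves either all or none of its points.
Hence Lemmas~\ref{lem:cycles} and~\ref{lem:roichman} give
\[
\sum_{d=0}^{g-1}|\hat\chi(f^d)|\le\prod_c\bigl(1+(c-1)z^c\bigr)\le\exp\bigl(\sigma e^{-\beta\delta\sigma^{1/13}}\bigr)=1+o(1/K).
\]
Since $\sum_\chi\chi(1)^2=\sigma!$, these characters contribute at most $1+o(1)$ to \eqref{eq:expected}.

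Suppose next that the first row of the diagram has $\sigma-s$ boxes.
Counting standard tableaux gives $\chi(1)\le\binom\sigma s\chi'(1)$, where $\chi'$ is the character of $S_s$ given by the other rows.
The same holds for columns, so
\[
\sum_{\chi\text{ thin}}\chi(1)^2\le2\sum_{s<\delta\sigma}\binom\sigma s^2s!\le2\sum_{s<\delta\sigma}\sigma^{2s}\le4e^{2\sigma}.
\]
The thin characters thus contribute at most $4e^{2\sigma}g^K/\sigma!\le4e^{-\sigma}$.

Hence \eqref{eq:expected} is at most $1+o(1)$, and the vector $b=a$ accounts for $1$.
So each $a$ is unique with probability $1-o(1)$, and the lemma follows by averaging.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:distinct}]
Let $n\ge(\sigma+1)!$, and take $f_1,\dots,f_K$ from Lemma~\ref{lem:products}.
Let $u=0^s\,1\,2\cdots(\sigma-1)$, where $s$ is chosen so that $|u|=\lfloor n/g^K\rfloor$.
Since $g^K\le\sigma!$, we have $s\ge2$.
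Define
\[
w_0=u,\qquad w_k=w_{k-1}\cdot f_k(w_{k-1})\cdots f_k^{g-1}(w_{k-1})\quad(1\le k\le K).
\]
The word $w_K$ is a concatenation of the $g^K$ \emph{blocks} $\phi_a(u)$.
Its length $N$ satisfies $(1-1/\sigma)n\le N\le n$.

The word $w_k$ has the p-period $P=|w_{k-1}|$.
So for $1\le j\le g/2$, each of its $(g-2j)P+1$ intervals of length $2jP$ spells a p-square.
This gives at least $|w_k|(g-2)/4$ intervals.
As $w_K$ is a concatenation of renamings of $w_k$, each $k$ gives at least $N(g-2)/4$ such intervals in $w_K$.
Different values of $k$ give different lengths.
In total we have at least $KN(g-2)/4$ intervals, and at most $Kg/2$ of them start at any one position.

In $w_K$, two equal characters are followed by a different one only at the end of the first $s$ characters of a block.
Hence every p-occurrence of $u$ is the start of a block.
Since $u$ contains all characters, the block of a unique vector has only one exact occurrence in $w_K$.

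Each of our intervals has length at least $2|u|$, so it contains the first block that starts in it.
If the vector of this block is unique, then the p-square has only one exact occurrence.
By Lemma~\ref{lem:products}, this fails for only $o(N)$ starting positions.
Thus $w_K$ contains at least $(\frac14-o(1))\,gKN$ distinct p-squares.
Appending $n-N$ arbitrary characters completes the proof.
\end{proof}

\section{Conclusions}
We determined the maximum number of non-equivalent parameterized squares up to an additive term that does not depend on the length, for every $\sigma\ge1000$.
We also found the maximum number of distinct parameterized squares in long words up to a factor $1+o(1)$ as $\sigma\to\infty$.

The exact coefficient remains open for $3\le\sigma<1000$.
There, Theorem~\ref{thm:lower} and the bound of~\cite{HTNIBR} place it between $c_\sigma>\sigma-7$ and $\sigma$.
We did not optimize the threshold $1000$, but some restriction on $\sigma$ is necessary.
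Indeed, $c_2=3/4$, while taking prefix sums modulo $2$ turns the $n-o(n)$ distinct squares in the binary words of~\cite{FS} into pairwise non-equivalent p-squares.
We also do not know whether the term $O_\sigma(1)$ in Theorem~\ref{thm:upper} can be removed.

\end{document}
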